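\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{thm}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{cor}[lemma]{COROLLARY}
\newtheorem{defn}[lemma]{DEFINITION}
\numberwithin{equation}{section}

\newcommand{\pf}[1]{\noindent\textbf{#1:}}
\newcommand{\BOX}{\rule{2mm}{2mm}\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Holomorphic motions and the degree of the solenoid map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Mummert's theorems that the McMullen-Sullivan motion preserves the B\"ottcher coordinate and that the Buzzard-Verma motion preserves the Bedford-Smillie solenoid map. A separate argument, using the Jacobian and the Phragm\'en-Lindel\"of principle, shows that the solenoid map is a conjugacy for every hyperbolic, unstably connected H\'enon map. Mummert obtained this for perturbations of one-dimensional maps.
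\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two models for escaping orbits, the exterior of the disk in one variable and the exterior solenoid in two. We reprove the main results of Mummert \cite{Mu} on these models by shorter arguments, and we remove the perturbative hypothesis from the last of them.

Let $P$ be a polynomial of degree $d\ge2$ with connected filled Julia set $K$, and let $\mathbb D$ be the closed unit disk. The B\"ottcher coordinate is a conformal isomorphism $\phi:\C\setminus K\to\C\setminus\mathbb D$ that conjugates $P$ to $z\mapsto z^d$. When $P$ moves in a holomorphic family of topologically conjugate maps, McMullen and Sullivan \cite{MS} realize the conjugacies by a canonical holomorphic motion $\psi_\lambda$ of the sphere. Their construction only makes $\psi_\lambda$ quasiconformal, but more is true.

\begin{thm}\label{one}
Let $P_\lambda$, $\lambda\in\Delta$, be a holomorphic family of topologically conjugate polynomials with connected Julia sets, and let $\psi_\lambda$ be its McMullen-Sullivan motion. Then
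\[\phi_\lambda\psi_\lambda=\phi_0\quad\text{on }\C\setminus K_0\]
for every $\lambda\in\Delta$. Hence $\psi_\lambda$ is holomorphic on $\C\setminus K_0$.
\end{thm}

For a H\'enon map $H$ of $\C^2$, the place of $\C\setminus K$ is taken by $J^-_+=J^-\setminus K^+$, and that of $\phi$ by the function $\varphi^+$ of Hubbard and Oberste-Vorth \cite{HO1}. If $H$ is unstably connected, Bedford and Smillie \cite{BS6} extend $\varphi^+$ to all of $J^-_+$. Recording its values along an orbit gives a semiconjugacy $\Phi$ from $J^-_+$ to the exterior solenoid $\Sigma_+$. If $H$ is also hyperbolic, $\Phi$ is a covering of some finite degree \cite{BS7}. For families of such maps, Buzzard and Verma \cite{BV} construct a conjugating holomorphic motion $\Psi_\lambda$.

\begin{thm}\label{two}
Let $H_\lambda$, $\lambda\in\Delta$, be a holomorphic family of hyperbolic, unstably connected H\'enon maps, and let $\Psi_\lambda$ be its Buzzard-Verma motion. Then
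\[\Phi_\lambda\Psi_\lambda=\Phi_0\quad\text{on }J^-_+(0)\]
for every $\lambda\in\Delta$, and $\Psi_\lambda$ is holomorphic on each leaf of $J^-_+(0)$.
\end{thm}

\begin{cor}\label{three}
In such a family, neither the degree of $\Phi_\lambda$ nor the identifications of external rays depend on $\lambda$.
\end{cor}

Now let $P$ be hyperbolic with connected Julia set, and put $H_b(x,y)=(y,P(y)-bx)$. Let $\mathcal M_P$ be a component, with $0$ in its closure, of the set of $b\neq0$ for which $H_b$ is hyperbolic and unstably connected. Mummert proves that $\Phi$ has degree one for $b\in\mathcal M_P$, and leaves the question open for other maps. We prove it for all of them.

\begin{thm}\label{four}
For every hyperbolic, unstably connected H\'enon map, $\Phi:J^-_+\to\Sigma_+$ is a topological conjugacy. In particular this holds for $H_b$ with $b\in\mathcal M_P$.
\end{thm}

The idea of deriving Theorems \ref{one} and \ref{two} from the uniqueness of the Bers-Royden extension is Mummert's, and we keep it. His proof of Theorem \ref{two} first continues $\varphi^+$ analytically to a neighborhood of the whole family of sets $J^-_+(\lambda)$. It then studies the boundary of a special invariant leaf provided by \cite{O}, and concludes by density. We need none of these steps. A pluriharmonic conjugate of the Green function gives a conformal motion of an arbitrary leaf, and we splice this into the given motion. Dujardin and Lyubich \cite{DL} have constructed an equivariant motion of $J^-_+$ preserving the fibers of $\varphi^+$, without assuming hyperbolicity. The point of Theorem \ref{two} is that the Buzzard-Verma motion has this property, and we do not use their result.

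For $b\in\mathcal M_P$, the proof in \cite{Mu} that $\Phi$ is injective relies on Theorem \ref{two} and on the perturbation theory of \cite{HO2}. It continues the motion to $b=0$ and matches the periodic rays of $H_b$ with those of $P$. We bypass that matching and do not reprove it. Starting from the same covering theorem of \cite{BS7}, we work with a single map. Two sheets of $\Phi$ would give a holomorphic function on a half-plane that is bounded on the boundary and tends to infinity polynomially with the distance from the boundary. No such function exists. The growth comes from the factor $(\det DH)/d$, which appears in the normal form for $H$ on the escaping set in \cite{HO1}. The Jacobian is also played against a growth theorem of function theory in \cite{DL}, for a different purpose. We have not found Theorem \ref{four} in the literature.

Sections 2--4 state the results we quote and prove the splicing lemma. Theorems \ref{one} and \ref{two} are proved in section 5. Theorem \ref{four} is proved in section 6, which uses only sections 2 and 4.

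\section{Preliminaries}

By a H\'enon map we mean a composition $H=F_1\circ\dots\circ F_k$, where
\[F_j(x,y)=(y,P_j(y)-b_jx),\qquad b_j\ne0,\quad \deg P_j\ge2.\]
Every nonelementary polynomial diffeomorphism of $\C^2$ is conjugate to one of these \cite{FM}. Put $d=\prod\deg P_j$ and $b=\det DH=\prod b_j$. We take the $P_j$, and the polynomials of Theorem \ref{one}, to be monic. This is achieved by a linear rescaling, which over a disk can be chosen holomorphic in the parameter.

We write $\Delta$ for the open unit disk of parameters. Our theorems for a polydisk follow by restricting to complex lines through the origin.

Let $K^\pm$ be the set of points with bounded forward, respectively backward, orbit. Put $J^\pm=\partial K^\pm$, $J=J^+\cap J^-$, $U^+=\C^2\setminus K^+$ and $J^-_+=J^-\cap U^+$. The map $H$ is hyperbolic if $J$ is a hyperbolic set. It is unstably connected if, for some saddle periodic point $p$, some component of $W^u(p)\cap U^+$ is simply connected.

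The following facts are standard; see \cite{BS1}, \cite{HO1} and \cite[\S1]{BS6}. For $R$ large, each $F_j$ maps
\[V^+=\{(x,y):|y|>|x|,\ |y|>R\}\]
into itself, $U^+=\bigcup_{n\ge0}H^{-n}(V^+)$, and $J^-\setminus V^+$ lies in the bidisk $\{|x|,|y|\le R\}$. The Green function $G^+=\lim d^{-n}\log^+\|H^n\|$ is continuous on $\C^2$ and satisfies $G^+\circ H=d\,G^+$. On $V^+$ the limit $\varphi^+=\lim(\pi_yH^n)^{1/d^n}$ is holomorphic, with $\varphi^+\circ H=(\varphi^+)^d$ and $\log|\varphi^+|=G^+$. Moreover
\begin{equation}\label{asym}
\varphi^+=y+O(1),\qquad \frac{\partial\varphi^+}{\partial y}=1+O(|y|^{-1}),
\end{equation}
and $(x,\varphi^+)$ is a global coordinate system on $V^+$.

It follows that $J^-\cap\{G^+\le t\}$ is compact for every $t$. Also, for $r$ large,
\begin{equation}\label{far}
J^-\cap\{G^+\ge r\}\subset V^+\cap\{|x|\le|\varphi^+|/2\}.
\end{equation}
Indeed, if $p\in J^-$ and $G^+(p)$ is large, then $H^{-1}(p)\in V^+$. So $p\in F_1(V^+)$, and $|x|^2\le2|y|$ on that set.

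In a holomorphic family, $R$ and $r$ can be chosen uniformly over any disk $\Delta'\Subset\Delta$. The limit defining $\varphi^+_\lambda$ then converges locally uniformly on $\Delta'\times V^+$, so it is holomorphic in $(\lambda,p)$. Consequently $G^+_\lambda(p)$ is pluriharmonic on $\{(\lambda,p):p\in U^+_\lambda\}$, where it is locally of the form $d^{-n}\log|\varphi^+_\lambda(H_\lambda^n(p))|$.

\section{Holomorphic motions}

\begin{defn}
A {\bf holomorphic motion} of $E\subset\hat\C$ is a family of injections $m_\lambda:E\to\hat\C$, $\lambda\in\Delta$, such that $m_0$ is the identity and $\lambda\mapsto m_\lambda(z)$ is holomorphic for each $z\in E$.
\end{defn}

No continuity in $z$ is required. By the $\lambda$-lemma \cite{MSS}, a holomorphic motion of $\hat\C$ is nevertheless continuous in $(\lambda,z)$, and each $m_\lambda$ is a quasiconformal homeomorphism.

A Beltrami coefficient is {\bf harmonic} on an open set if, on each component, it equals $\overline\nu/\rho^2$, where $\nu$ is holomorphic and $\rho\,|dz|$ is the hyperbolic metric. In particular, zero is harmonic.

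\begin{thm}[Bers-Royden \cite{BR}]\label{br}
Let $E\subset\hat\C$ be closed and contain at least three points. Over the disk $|\lambda|<1/3$, a holomorphic motion of $E$ has exactly one extension to a holomorphic motion of $\hat\C$ whose Beltrami coefficients are harmonic on $\hat\C\setminus E$.
\end{thm}

\begin{lemma}\label{splice}
Let $m_\lambda$ be a holomorphic motion of $\hat\C$ whose Beltrami coefficients are harmonic on a hyperbolic domain $\Omega$. Let $g_\lambda$ be a holomorphic motion of $\Omega$ such that each $g_\lambda$ maps $\Omega$ conformally onto $m_\lambda(\Omega)$. Then $m_\lambda=g_\lambda$ on $\Omega$ for all $\lambda\in\Delta$.
\end{lemma}

\pf{Proof}
Extend $g_\lambda$ by setting it equal to $m_\lambda$ on $E=\hat\C\setminus\Omega$. The two pieces have disjoint images, so the result is a holomorphic motion of $\hat\C$. Its Beltrami coefficients vanish on $\Omega$. Thus $g$ and $m$ are both the Bers-Royden extension of $m|_E$, and they agree for $|\lambda|<1/3$. By the identity theorem in $\lambda$, they agree on all of $\Delta$. \BOX

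The motions in Theorems \ref{one} and \ref{two} are both built with Theorem \ref{br}, which accounts for the harmonicity in the next two statements. Each motion is defined near the base parameter, and we rescale so that it is defined over $\Delta$.

\begin{thm}[McMullen-Sullivan {\cite[Theorem 7.4]{MS}}]\label{ms}
For a family as in Theorem \ref{one}, there is a holomorphic motion $\psi_\lambda$ of $\hat\C$ that fixes $\infty$, satisfies $\psi_\lambda P_0=P_\lambda\psi_\lambda$, and has harmonic Beltrami coefficients on $\C\setminus K_0$.
\end{thm}

\begin{thm}[Buzzard-Verma {\cite[Theorems 1.2 and 5.6]{BV}}]\label{bv}
For a family as in Theorem \ref{two}, there are homeomorphisms $\Psi_\lambda:J^-_0\to J^-_\lambda$ with the following properties.
\begin{enumerate}
\item $\Psi_0$ is the identity, $\Psi_\lambda(p)$ is holomorphic in $\lambda$, and $\Psi_\lambda H_0=H_\lambda\Psi_\lambda$.
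\item For each $p_0\in J_0$ there are conformal parametrizations $\tau_\lambda:\C\to W^u(\Psi_\lambda(p_0))$, holomorphic in $(\lambda,z)$, such that $m_\lambda=\tau_\lambda^{-1}\Psi_\lambda\tau_0$ is a holomorphic motion of $\C$. Its Beltrami coefficients are harmonic on $\C\setminus\tau_0^{-1}(J_0)$.
\end{enumerate}
\end{thm}

Buzzard and Verma also define $\Psi_\lambda$ on $J_0^+\cup U_0^+$, but we do not need that part. We extend $m_\lambda$ to $\hat\C$ by fixing $\infty$. Being conjugacies, $\psi_\lambda$ and $\Psi_\lambda$ preserve escape to infinity. So $\psi_\lambda(\C\setminus K_0)=\C\setminus K_\lambda$ and $\Psi_\lambda(J^-_+(0))=J^-_+(\lambda)$.

\section{The solenoidal model}

The exterior solenoid is the space
\[\Sigma_+=\{(z_t)_{t\in\mathbb Z}:\ |z_t|>1,\ z_{t+1}=z_t^d\}\]
with the product topology, and $\sigma$ denotes the shift on it.

\begin{thm}[Bedford-Smillie {\cite[Theorems 0.1, 2.1, Corollary 7.4]{BS6}}]\label{bs6}
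Let $H$ be unstably connected. Then $|b|\le1$, and $\varphi^+$ extends continuously to $J^-_+$ with $\varphi^+\circ H=(\varphi^+)^d$. The set $J^-_+$ has a unique lamination by Riemann surfaces. Each leaf is a disk on which $\varphi^+$ is a holomorphic covering of $\C\setminus\mathbb D$.
\end{thm}

The functional equation gives $\log|\varphi^+|=G^+$ throughout $J^-_+$. When $H$ is hyperbolic, the unstable manifolds of points of $J$ laminate $J^-$ away from the sinks \cite{BS1}. The leaves of $J^-_+$ are then the components of the sets $W^u(p)\cap U^+$, $p\in J$.

The solenoid map $\Phi:J^-_+\to\Sigma_+$ is defined by $\Phi(p)_t=\varphi^+(H^t(p))$. It is continuous and satisfies $\Phi H=\sigma\Phi$.

\begin{thm}[Bedford-Smillie {\cite[Theorem 4.3]{BS7}}]\label{bs7}
If $H$ is hyperbolic and unstably connected, then $\Phi$ is a covering map of finite degree onto $\Sigma_+$.
\end{thm}

Let $\HH=\{\re w>0\}$. A {\bf chart} will mean a conformal isomorphism $\gamma$ from $\HH$ onto a leaf such that $\varphi^+(\gamma(w))=e^w$. Both $\exp|_\HH$ and the restriction of $\varphi^+$ to a leaf are universal coverings of $\C\setminus\mathbb D$. So whenever $\varphi^+(p)=e^{w_0}$, there is exactly one chart with $\gamma(w_0)=p$. For this chart,
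\begin{equation}\label{flow}
\Phi(\gamma(w))_t=\Phi(p)_t\,\exp\big(d^t(w-w_0)\big)\qquad(w\in\HH,\ t\in\mathbb Z).
\end{equation}
For $t\ge0$ this is the functional equation. For $t<0$, both sides are continuous $d^{|t|}$-th roots of $e^w$, and they agree at $w_0$.

An external ray is the image of a horizontal half-line under a chart. Along it the arguments of all coordinates of $\Phi$ are constant, and we call this sequence of arguments its angle. Two rays are identified if they land at the same point of $J$.

\section{The motions preserve the models}

\pf{Proof of Theorem \ref{one}}
The function $\phi_\lambda^{-1}(\zeta)$ is holomorphic in $(\lambda,\zeta)$ on $\Delta\times(\C\setminus\mathbb D)$. (It is so near $\zeta=\infty$ by uniform convergence in B\"ottcher's formula, and hence everywhere by Hartogs' lemma.) Thus $g_\lambda=\phi_\lambda^{-1}\phi_0$ is a holomorphic motion of $\Omega=\C\setminus K_0$. It maps $\Omega$ conformally onto $\C\setminus K_\lambda=\psi_\lambda(\Omega)$. By Lemma \ref{splice}, $\psi_\lambda=g_\lambda$ on $\Omega$. \BOX

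\pf{Proof of Theorem \ref{two}}
Fix a leaf of $J^-_+(0)$. In the notation of Theorem \ref{bv} it is $\tau_0(\Omega)$, where $\Omega$ is a component of $\tau_0^{-1}(U_0^+)$. Then $\Omega$ is also a component of $\C\setminus\tau_0^{-1}(J_0)$, so $m_\lambda$ has harmonic Beltrami coefficient on $\Omega$. The domain $\Omega_\lambda=m_\lambda(\Omega)$ is a component of $\tau_\lambda^{-1}(U^+_\lambda)$, so $\tau_\lambda(\Omega_\lambda)$ is a leaf of $J^-_+(\lambda)$.

The map $(\lambda,z)\mapsto(\lambda,m_\lambda(z))$ is a homeomorphism from $\Delta\times\Omega$ onto the open set
\[\mathcal O=\{(\lambda,z):\lambda\in\Delta,\ z\in\Omega_\lambda\},\]
which is therefore simply connected. Hence the pluriharmonic function $G^+_\lambda(\tau_\lambda(z))$ is the real part of a holomorphic function $L_\lambda(z)$ on $\mathcal O$.

If $\gamma$ is a chart of the leaf $\tau_\lambda(\Omega_\lambda)$, then $L_\lambda\tau_\lambda^{-1}\gamma(w)$ has real part $\re w$. It thus differs from $w$ by an imaginary constant. So $L_\lambda$ maps $\Omega_\lambda$ conformally onto $\HH$, and
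\begin{equation}\label{c}
\varphi^+_\lambda\circ\tau_\lambda=c(\lambda)\,e^{L_\lambda}\quad\text{on }\Omega_\lambda,\qquad |c(\lambda)|=1.
\end{equation}
The holomorphic bijection $(\lambda,z)\mapsto(\lambda,L_\lambda(z))$ from $\mathcal O$ to $\Delta\times\HH$ has a holomorphic inverse. Therefore $L_\lambda^{-1}L_0$ is a holomorphic motion that maps $\Omega$ conformally onto $\Omega_\lambda$. By Lemma \ref{splice},
\[m_\lambda=L_\lambda^{-1}L_0\quad\text{on }\Omega.\]
In particular, $\Psi_\lambda$ is holomorphic on the leaf. By \eqref{c},
\begin{equation}\label{cc}
\varphi^+_\lambda(\Psi_\lambda(p))=\frac{c(\lambda)}{c(0)}\,\varphi^+_0(p)\qquad\text{for }p\in\tau_0(\Omega).
\end{equation}

It remains to see that $c$ is constant. Given a disk $\Delta'\Subset\Delta$, take $r$ as in \eqref{far} for all $\lambda\in\Delta'$, and choose $p$ in the leaf with $G_0^+(p)\ge r$. By \eqref{cc}, $G^+_\lambda(\Psi_\lambda(p))\ge r$, so $\Psi_\lambda(p)\in V^+$ for $\lambda\in\Delta'$. The left side of \eqref{cc} is then holomorphic in $\lambda$. Thus $c$ is holomorphic and has modulus one, so it is constant.

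Since the leaf was arbitrary, $\varphi_\lambda^+\Psi_\lambda=\varphi_0^+$ on $J^-_+(0)$. Composing with $H_0^t$ and using $\Psi_\lambda H_0^t=H_\lambda^t\Psi_\lambda$ gives $\Phi_\lambda\Psi_\lambda=\Phi_0$. \BOX

\pf{Proof of Corollary \ref{three}}
By Theorem \ref{two}, $\Psi_\lambda$ maps each fiber of $\Phi_0$ bijectively onto the corresponding fiber of $\Phi_\lambda$, and each ray onto a ray of the same angle. As a homeomorphism from $J^-_0$ to $J^-_\lambda$, it also carries landing points to landing points. \BOX

\section{For arbitrary Jacobian}

Throughout this section $H$ is a single unstably connected H\'enon map. For $p,q\in J^-_+$ with $\varphi^+(p)=\varphi^+(q)$, put
\[\delta(p,q)=\varphi^+(p)\,\big(\pi_x(p)-\pi_x(q)\big).\]
Near infinity, $H$ multiplies this quantity by approximately $b/d$.

\begin{lemma}\label{jac}
There is $r>0$ with the following property. If $p,q\in J^-_+$ are distinct, $\varphi^+(p)=\varphi^+(q)$ and $G^+(p)\ge r$, then $\delta(p,q)\ne0$ and
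\[\frac{|b|}{2d}\le\left|\frac{\delta(H(p),H(q))}{\delta(p,q)}\right|\le\frac34.\]
\end{lemma}

\pf{Proof}
Use the coordinates $(x,s)=(x,\varphi^+)$ on $V^+$. For $|s|$ large, their range contains the disk $\{|x|\le|s|/2\}\times\{s\}$. This follows from \eqref{asym} and Rouch\'e's theorem, applied to $y\mapsto\varphi^+(x,y)-s$ on $|y-s|\le|s|/4$. By \eqref{far}, $p$ and $q$ are points $(x_1,s)$ and $(x_2,s)$ of one such disk. They are distinct, so $\delta(p,q)=s(x_1-x_2)\neq0$.

In these coordinates $H$ has the form $(x,s)\mapsto(X(x,s),s^d)$. By \eqref{asym}, the change of coordinates has Jacobian $1+O(|s|^{-1})$, both at a point and at its image under $H$. Computing the Jacobian of $H$ therefore gives
\[d\,s^{d-1}\,\frac{\partial X}{\partial x}=b\,\big(1+O(|s|^{-1})\big).\]
Integrating along the segment from $x_2$ to $x_1$, we obtain
\[\delta(H(p),H(q))=s^d\big(X(x_1,s)-X(x_2,s)\big)=\frac bd\,\delta(p,q)\,\big(1+O(|s|^{-1})\big).\]
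Choose $r$ so that the error term is at most $1/2$ when $|s|\ge e^r$. The bounds follow, since $|b|\le1$ and $d\ge2$. \BOX

\begin{prop}\label{inj}
If $\Phi$ is locally injective, then it is injective.
\end{prop}

\pf{Proof}
Suppose that
\[Z=\{(p,q)\in J^-_+\times J^-_+:\ \Phi(p)=\Phi(q),\ p\ne q\}\]
is not empty. This set is invariant under $H\times H$ and its inverse. By local injectivity it does not accumulate on the diagonal, so it is closed in $J^-_+\times J^-_+$. With $r$ as in Lemma \ref{jac}, the subset $Z_0$ on which $r\le G^+(p)\le dr$ is therefore compact. Hence $C^{-1}\le|\delta|\le C$ on $Z_0$ for some $C$.

A pair in $Z$ with $d^nr\le G^+(p)<d^{n+1}r$, where $n\ge0$, is the $n$-th iterate of a pair in $Z_0$. For such a pair, Lemma \ref{jac} gives
\begin{equation}\label{growth}
C^{-1}\Big(\frac43\Big)^n\le\frac1{|\delta(p,q)|}\le C\Big(\frac{2d}{|b|}\Big)^n.
\end{equation}

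Now fix $(p,q)\in Z$ and $w_0$ with $e^{w_0}=\varphi^+(p)=\varphi^+(q)$. Let $\gamma_1,\gamma_2$ be the charts with $\gamma_1(w_0)=p$ and $\gamma_2(w_0)=q$. By \eqref{flow}, $\Phi\gamma_1=\Phi\gamma_2$. Two charts that agree at one point coincide, so $\gamma_1(w)\ne\gamma_2(w)$ for all $w$. Thus $(\gamma_1(w),\gamma_2(w))\in Z$ for every $w\in\HH$, and $G^+(\gamma_1(w))=\re w$. The function
\[f(w)=\frac1{\delta(\gamma_1(w),\gamma_2(w))}\]
is then holomorphic on the closed half-plane $\re w\ge r$. It obeys \eqref{growth} with $n=\lfloor\log_d(\re w/r)\rfloor$.

The upper bound gives $|f(w)|\le C(\re w/r)^N$, where $N=\log_d(2d/|b|)$. So $f$ is bounded on the line $\re w=r$ and has at most polynomial growth. By the Phragm\'en-Lindel\"of principle, $f$ is bounded on the half-plane. But the lower bound shows that $|f(w)|\to\infty$ as $\re w\to\infty$. This is a contradiction. \BOX

\pf{Proof of Theorem \ref{four}}
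By Theorem \ref{bs7}, $\Phi$ is a covering map, so it is locally injective. By Proposition \ref{inj} it is injective, and an injective covering map is a homeomorphism. Since $\Phi H=\sigma\Phi$, it is a conjugacy. \BOX

\end{document}
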